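\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $\mathbf{Re}^{-3/2}$ stability theorem\\
for the 3D Couette flow in Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedrossian, Germain and Masmoudi proved that the plane Couette flow on
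$\T\times\R\times\T$ is stable under perturbations of size
$\delta\,\mathbf{Re}^{-3/2}$ in $H^\sigma$, $\sigma>9/2$, with Sobolev bounds,
enhanced dissipation and inviscid damping in a frame moving with the flow.
We give a short, self-contained proof of their theorem. The entire
nonlinearity, including the transport by the streak, is treated as a forcing
term in the linearized equation, so that no solution-dependent change of
variables is needed. The argument rests on one differential inequality at
fixed frequency and on the algebra property of Sobolev spaces. It applies to
all $\sigma>7/2$ and gives exponential decay of the streamwise-dependent modes.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Presentation of the problem}

Let $\T=\R/\Z$, and let $\nu=\mathbf{Re}^{-1}\in(0,1)$. The field
$(y,0,0)+u$ solves the incompressible Navier--Stokes equations for
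$(x,y,z)\in\T\times\R\times\T$ when
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu-\nu\Delta u+y\partial_xu+u^2e_1-2\nabla\Delta^{-1}\partial_xu^2
 =-\PP(u\cdot\nabla u),\\
&\nabla\cdot u=0,\qquad u(0)=u_{in}.
\end{aligned}\right.
\end{equation}
Here $\PP$ is the Leray projection and superscripts denote components. We
write $f_0=\int_\T f\,dx$ and $f_{\neq}=f-f_0$. The threshold problem asks how
small $u_{in}$ must be, in terms of $\nu$, for $u$ to stay small for all time.
One also wants to know whether $u$ then behaves like a solution of the
linearized equation. This is expressed by uniform bounds in high Sobolev norms
on the \emph{profile} of $u$, that is, on $u$ written in coordinates that
follow the shear.

\subsection{Background and previous work}

The linear theory goes back to Kelvin \cite{Kelvin}, Orr \cite{Orr}, and
Ellingsen and Palm \cite{EP}; for the threshold problem see \cite{TTRD}.
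Bedrossian, Germain and Masmoudi obtained stability and profile bounds for
Gevrey data of size $\delta\nu$ in \cite{BGMGevrey}, and for $H^\sigma$ data
of size $\delta\nu^{3/2}$, $\sigma>9/2$, in \cite{BGM}. The latter result is
the subject of this paper. Its proof uses coordinates that depend on the
solution, elliptic estimates for the Laplacian in these coordinates,
paraproducts, and a bootstrap on fifteen coupled inequalities.

Wei and Zhang \cite{WZ} later proved stability under the weaker condition
$\norm{u_{in}}_{H^2}\le\delta\nu$, by analyzing the linearization around the
perturbed shear $y+u_0^1$ with unknowns adapted to it. See \cite{CWZ} for the
finite channel and \cite{CYY} for $\T\times\R^2$. The estimates of \cite{WZ}
are in the original variables and at a fixed regularity, and they do not
include the profile bounds of \cite{BGM}; this distinction is discussed
in \cite{Liss}.

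The linear change of variables $x\mapsto x-ty$ is known to suffice in some
related problems: in two dimensions \cite{BVW}, where there is no lift-up
effect, and in three dimensions with a magnetic field that partly suppresses
it \cite{Liss}. Recently Li, Wang, Xu and Zhang \cite{LWXZ} obtained profile
bounds in these coordinates for the compressible equations, for data of size
$\delta\nu^{3/2}$, through a much more elaborate scheme of energy estimates.

\subsection{Linear effects}\label{sec:lin}

Set $X=x-ty$ and $U(t,X,y,z)=u(t,x,y,z)$, so that $U_0=u_0$. With
$\nabla_L=(\partial_X,\partial_y-t\partial_X,\partial_z)$,
$\Delta_L=\nabla_L\cdot\nabla_L$ and
$\PP_t=I-\nabla_L\Delta_L^{-1}\nabla_L\cdot{}$, equation \eqref{NS} becomes
\begin{equation}\label{NSL}
\cL U=-\PP_t\nabla_L\cdot(U\otimes U),\qquad\nabla_L\cdot U=0,
\end{equation}
where
\[
\cL U=\partial_tU-\nu\Delta_LU+U^2e_1-2\nabla_L\Delta_L^{-1}\partial_XU^2 .
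\]
The frequency dual to $(X,y,z)$ is
$\xi=(k,\eta,l)\in2\pi\Z\times\R\times2\pi\Z$. We put
\[
\xi_t=(k,\eta-kt,l),\qquad r=(k^2+l^2)^{1/2},
\]
so that $\nabla_L$ has symbol $i\xi_t$.

\subsubsection{Lift up}
For $k=0$, the equation $\cL U=0$ gives
$u_0^1(t)=e^{\nu t\Delta}(u_0^1(0)-tu_0^2(0))$. Data of size $\epsilon$ can
therefore produce a \emph{streak} $u_0^1$ of size $\epsilon/\nu$.

\subsubsection{Inviscid damping}
Let $k\neq0$. Since $\partial_t|\xi_t|^2=-2k(\eta-kt)$, the last two
components of an equation $\cL W=G$ read
\begin{subequations}\label{ODE}
\begin{align}
(\partial_t+\nu|\xi_t|^2)\big(|\xi_t|^2\widehat W^2\big)
 &=|\xi_t|^2\widehat G^2,\label{ODE2}\\
(\partial_t+\nu|\xi_t|^2)\widehat W^3
 &=\frac{2kl}{|\xi_t|^2}\widehat W^2+\widehat G^3.\label{ODE3}
\end{align}
\end{subequations}
When $G=0$, the component $\widehat W^2$ may grow until the critical time
$t=\eta/k$, after which it decays uniformly in $\nu$. We will use this decay
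through the identity
\begin{equation}\label{orr}
\int_\R\frac{|k|r}{|\xi_t|^2}\,dt=\pi .
\end{equation}

\subsubsection{Enhanced dissipation}
For $k\neq0$ define
\[
\mu=\nu^{1/3}|k|^{2/3},\qquad b(t,\xi)=\frac{\mu}{1+\mu^2(t-\eta/k)^2}.
\]
With $\theta=\mu(t-\eta/k)$ we have $\nu|\xi_t|^2\ge\mu\theta^2$ and
$\theta^2+(1+\theta^2)^{-1}\ge1$. Hence
\begin{equation}\label{ED}
\nu|\xi_t|^2+b\ge\mu,\qquad\int_\R b\,dt=\pi .
\end{equation}
Up to a bounded factor, the mode $\xi$ is thus damped at the rate
\[
d(t,\xi)=\nu|\xi_t|^2+\mu .
\]
Because $|k|\ge1$ and $(\nu k^2)^{1/4}\mu^{3/4}=\nu^{1/2}|k|$, this rate
satisfies
\begin{equation}\label{d}
d\ge\nu|\xi_t|^2,\qquad d\ge\nu^{1/3},\qquad d\ge\nu^{1/2}|k| .
\end{equation}

\subsection{Statement of results}

Throughout, $\lambda=\nu^{1/3}/4$, and implicit constants depend only on
$\sigma$. In this subsection time norms are over $(0,\infty)$.

\begin{theorem}\label{main}
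Let $\sigma>7/2$. There is $\delta=\delta(\sigma)>0$ with the following
property. If $\nu\in(0,1)$, $\nabla\cdot u_{in}=0$ and
\[
\epsilon=\norm{u_{in}}_{H^\sigma}<\delta\nu^{3/2},
\]
then the strong solution of \eqref{NS} is global, and
\begin{subequations}
\begin{align}
\norm{u_0^1}_{L^\infty H^\sigma}+\sqrt\nu\norm{\nabla u_0^1}_{L^2H^\sigma}
 &\lesssim\epsilon/\nu,\label{Ta}\\
\norm{u_0^{2,3}}_{L^\infty H^\sigma}
 +\sqrt\nu\norm{\nabla u_0^{2,3}}_{L^2H^\sigma}&\lesssim\epsilon,\label{Tb}\\
\norm{e^{\lambda t}U_{\neq}}_{L^\infty H^{\sigma-2}}
 &\lesssim\epsilon,\label{Tc}\\
\norm{e^{\lambda t}\nabla_LU^2_{\neq}}_{L^2H^{\sigma-2}}
 &\lesssim\epsilon.\label{Td}
\end{align}
\end{subequations}
\end{theorem}

This contains the main theorem of \cite{BGM}, which is the following
statement.

\begin{corollary}\label{BGMthm}
Let $\sigma>9/2$. Under the hypotheses of Theorem \ref{main}, the solution is
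global and satisfies \eqref{Ta} and \eqref{Tb}. Moreover, there is a function
$\psi(t,y,z)$ with
\[
\norm{\psi}_{L^\infty H^\sigma}^2+\nu\norm{\nabla\psi}_{L^2H^\sigma}^2
\lesssim\epsilon^2/\nu^2
\]
for which the field $\tilde U$ defined by
\begin{equation}\label{tildeU}
\tilde U(t,x-ty-t\psi,\,y+\psi,\,z)=u(t,x,y,z)
\end{equation}
obeys
\begin{subequations}\label{BGMbounds}
\begin{align}
\norm{\tilde U^2_{\neq}}_{L^\infty H^{\sigma-2}}
+\norm{\nabla_L\tilde U^2_{\neq}}_{L^2H^{\sigma-3}}
+\norm{t\tilde U^2_{\neq}}_{L^2H^{\sigma-4}}&\lesssim\epsilon,\\
\norm{\tilde U^1_{\neq}}_{L^\infty H^{\sigma-3}}
+\sqrt\nu\norm{t\tilde U^1_{\neq}}_{L^2H^{\sigma-4}}&\lesssim\epsilon,\\
\norm{\tilde U^3_{\neq}}_{L^\infty H^{\sigma-2}}
+\sqrt\nu\norm{t\tilde U^3_{\neq}}_{L^2H^{\sigma-3}}&\lesssim\epsilon.
\end{align}
\end{subequations}
\end{corollary}

\begin{proof}
Take $\psi=0$, so that $\tilde U=U$. By \eqref{Tc} and \eqref{Td},
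\begin{equation}\label{enough}
\norm{e^{\lambda t/2}\tilde U_{\neq}}_{L^\infty H^{\sigma-2}}
+\norm{\nabla_L\tilde U^2_{\neq}}_{L^2H^{\sigma-3}}\lesssim\epsilon .
\end{equation}
This implies \eqref{BGMbounds}, because
$\norm{te^{-\lambda t/2}}_{L^2(0,\infty)}\lesssim\nu^{-1/2}$ and because
$t\le|\eta|+|\eta-kt|\le2\jap{\xi}|\xi_t|$ for $k\neq0$.
\end{proof}

\begin{remark}
Nothing is lost by choosing $\psi=0$. Appendix \ref{app} shows that
\eqref{BGMbounds} then holds for every $\psi$ of size $O(\epsilon/\nu)$ in
$L^\infty H^\sigma$, and so for the function constructed in \cite{BGM}.
\end{remark}

\begin{remark}
We do not improve the exponent $3/2$. In particular, we do not recover the
stability result of \cite{WZ} for data of size $\delta\nu$.
\end{remark}

\subsection{Brief discussion of the proof and its sources}

The nonlinear coordinates in \cite{BGM} serve to remove the transport term
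$u_0^1\partial_xu_{\neq}$. The reason given there is that a direct comparison
of this term with the dissipation would require $\epsilon\ll\nu^2$. Our
starting point is the last inequality in \eqref{d}. It says that viscosity and
mixing together control a full streamwise derivative, with coefficient
$\nu^{1/2}$. Multiplication by $u_0^1$ does not change $k$, so the transport
term is a small perturbation once $u_0^1\ll\nu^{1/2}$. As $u_0^1$ has size
$\epsilon/\nu$, this is exactly the condition $\epsilon\ll\nu^{3/2}$.

There is no room in this count, so we need a norm in which the linearized
flow on nonzero frequencies is bounded uniformly in $\nu$, and in which $u_0^1$
acts boundedly by multiplication. We measure
\[
\big(\partial_XU^1,\ \nabla_{X,z}U^2,\ \nabla_{X,z}U^3\big)
\quad\text{in $H^{\sigma-2}$, with the weight}\quad
\min_{0\le\tau\le t}|\xi_\tau| .
\]
The weight is the same for all three components, and the Leray projection is
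bounded in this norm. The pressure therefore needs no separate treatment, and
the nonlinear estimates reduce to the product rule.

Several ingredients come from earlier work. The square of the weight, divided
by $|\xi_t|^2$, is the multiplier $m$ of \cite{BGM} without its viscous
cut-off; compare also $\tilde m$ in \cite{Liss}. The integrating factors built
from \eqref{orr} and \eqref{ED} are versions of the multipliers $M^i$ of
\cite{BGM}, which descend from Alinhac's ghost weight \cite{Alinhac}. A
multiplier yielding the $k$-dependent rate $\nu^{1/3}|k|^{2/3}$ is used by
Deng, Wu and Zhang \cite{DWZ}. From \cite{WZ} we take the idea of proving
exponentially weighted space-time bounds one frequency at a time, for the pair
$(u^2,u^3)$ alone and with extra $(x,z)$-derivatives on $u^3$. The contribution
of this paper is the choice of norm and its combination with \eqref{d}. No
result from these papers is assumed below.

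\section{Preliminaries and outline of the proof}

\subsection{Notations}

We write $\jap{\xi}=(1+|\xi|^2)^{1/2}$ and
$\norm{f}_{H^s}=\norm{\jap{\xi}^s\widehat f}_{L^2}$, and we set
\[
N=\sigma-2>3/2 .
\]
A symbol and the corresponding Fourier multiplier are denoted by the same
letter. Functions of $(y,z)$ are regarded as functions on
$\T\times\R\times\T$. For $s>3/2$ we use the standard inequalities
$\norm{f}_{L^\infty}\lesssim\norm{f}_{H^s}$ and
\begin{equation}\label{alg}
\norm{fg}_{H^s}\lesssim\norm{f}_{L^\infty}\norm{g}_{H^s}
+\norm{f}_{H^s}\norm{g}_{L^\infty}\lesssim\norm{f}_{H^s}\norm{g}_{H^s}.
\end{equation}

\subsection{Re-formulation of the equations}

Decompose $U=ae_1+V+W$, where
\[
a=u_0^1,\qquad V=(0,u_0^2,u_0^3),\qquad W=U_{\neq}.
\]
Then $\nabla\cdot V=\nabla_L\cdot W=0$. The nonzero frequencies of \eqref{NSL}
give
\begin{equation}\label{eqW}
\cL W=-\PP_t\big(S+\nabla_L\cdot\Theta_{\neq}\big),
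\end{equation}
with
\[
S=a\,\partial_XW+(W^2\partial_ya+W^3\partial_za)e_1,\qquad
\Theta=V\otimes W+W\otimes V+W\otimes W .
\]
With $R^i=(W^iW)_0$, the zero frequency gives
\begin{subequations}
\begin{align}
\partial_tV-\nu\Delta V&=-\PP\sum_{i=2,3}\nabla\cdot(V^iV+R^i)\,e_i,
 \label{eqV}\\
\partial_ta-\nu\Delta a&=-V^2-\nabla\cdot(aV+R^1).\label{eqa}
\end{align}
\end{subequations}

\subsection{The Fourier multipliers and the norms}

For $k\neq0$ and $v\in\mathbb C^3$, define
\[
\rho(t,\xi)=\min_{0\le\tau\le t}|\xi_\tau|,\qquad
|v|_*=|k||v^1|+r|v^2|+r|v^3| .
\]

\begin{lemma}\label{symbols}
Let $k\neq0$ and $t\ge0$.
\begin{enumerate}
\item[(i)] $1\le|k|\le\rho\le|\xi|\le(1+t)\rho$, and $\rho$ is $1$-Lipschitz
in $(\eta,l)$.
\item[(ii)] Both $\rho$ and $\rho/|\xi_t|$ are nonincreasing, locally
Lipschitz functions of $t$.
\item[(iii)] If $\xi_t\cdot v=0$, then
$|v|_*\approx|\xi_t||v^2|+r|v^3|$.
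\item[(iv)] $|\PP_tv|_*\le4|v|_*$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\tau\le t$ we have $|k|\le|\xi_\tau|$ and
$|\xi|\le|\xi_\tau|+|k|\tau\le(1+t)|\xi_\tau|$. Also $\xi_0=\xi$, and each
$|\xi_\tau|$ is $1$-Lipschitz in $(\eta,l)$. This proves (i). Up to the time
$\max(\eta/k,0)$ we have $\rho=|\xi_t|$, which decreases. After that time
$\rho$ is constant and $|\xi_t|$ increases. This proves (ii). Part (iii)
follows from $kv^1+(\eta-kt)v^2+lv^3=0$, solved for the first or the second
term. For (iv), write $\PP_tv=v-|\xi_t|^{-2}(\xi_t\cdot v)\xi_t$ and use
$|\xi_t|_*\le3r|\xi_t|$ and $|\xi_t\cdot v|\le r^{-1}|\xi_t||v|_*$.
\end{proof}

At a fixed time $t$, for a function $f$ and a vector field $F$, let
\[
\norm{f}_A=\norm{\jap{\xi}^N\rho\widehat f}_{L^2(k\neq0)},\qquad
\norm{F}_*=\norm{\jap{\xi}^N\rho|\widehat F|_*}_{L^2(k\neq0)} .
\]
Thus
\begin{equation}\label{compare}
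\norm{F_{\neq}}_{H^N}\le\norm{F}_A\le\norm{F}_*
\approx\norm{\partial_XF^1}_A+\norm{\nabla_{X,z}F^{2,3}}_A
\lesssim\norm{F}_{H^\sigma}.
\end{equation}

\begin{lemma}[Products]\label{products}
If $f=f(y,z)$ and $g_0=h_0=0$, then
\begin{subequations}
\begin{align}
\norm{fg}_A&\lesssim\norm{f}_{H^{N+1}}\norm{g}_A,\label{P1}\\
\norm{gh}_A\le\norm{gh}_{H^{N+1}}&\lesssim\jap{t}\norm{g}_A\norm{h}_A.
 \label{P2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Multiplication by $f$ preserves $k$, so the Lipschitz bound on $\rho$ gives
\[
\rho|\widehat{fg}|\lesssim|\widehat f|*(\rho|\widehat g|)
+(|\xi||\widehat f|)*|\widehat g| .
\]
The algebra property of $H^N$ then yields \eqref{P1}. Combined with the
Leibniz rule, it also yields
$\norm{gh}_{H^{N+1}}\lesssim\norm{g}_{H^{N+1}}\norm{h}_{H^N}
+\norm{g}_{H^N}\norm{h}_{H^{N+1}}$. By Lemma \ref{symbols}(i),
$\norm{g}_{H^N}\le\norm{g}_A$ and
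$\norm{g}_{H^{N+1}}\lesssim\jap{t}\norm{g}_A$, and likewise for $h$. This
proves \eqref{P2}.
\end{proof}

From now on time norms are over an interval $[0,T]$, and $\norm{F}_{L^p_*}$
denotes the $L^p$ norm in time of $\norm{F(t)}_*$. For nonzero and zero
frequencies respectively, we use
\[
\norm{W}_{\cN}=\norm{e^{\lambda t}W}_{L^\infty_*}
+\norm{e^{\lambda t}d^{1/2}W}_{L^2_*},\qquad
\norm{f}_{\cZ}=\norm{f}_{L^\infty H^\sigma}
+\nu^{1/2}\norm{\nabla f}_{L^2H^\sigma}.
\]
From \eqref{d} and $\jap{t}e^{-\lambda t}\lesssim\nu^{-1/3}$ we get
\begin{equation}\label{Ncontrols}
\nu^{1/3}\norm{\jap{t}W}_{L^\infty_*}
+\nu^{1/6}\norm{e^{\lambda t}W}_{L^2_*}
+\nu^{1/4}\norm{e^{\lambda t}|\partial_X|^{1/2}W}_{L^2_*}
+\nu^{1/2}\norm{\nabla_LW}_{L^2_*}\lesssim\norm{W}_{\cN}.
\end{equation}

\subsection{Bootstrap}\label{sec:boot}

We first recall the standard local theory.

\begin{lemma}\label{local}
For divergence free $u_{in}\in H^\sigma$, equation \eqref{NSL} has a unique
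maximal solution
$U\in C([0,T^\star);H^\sigma)\cap L^2_{loc}([0,T^\star);H^{\sigma+1})$. If
$T^\star<\infty$, then $\norm{U(t)}_{L^\infty}$ is unbounded on $[0,T^\star)$.
\end{lemma}

\begin{proof}
On bounded time intervals $|\xi_t|$ is comparable to $|\xi|$, and the last two
terms of $\cL$ are bounded multipliers. So, as for the heat equation, $H^\sigma$
data and a forcing in $L^2H^{\sigma-1}$ produce a solution in
$CH^\sigma\cap L^2H^{\sigma+1}$. By \eqref{alg}, Picard iteration gives a
unique local solution, which continues as long as its $H^\sigma$ norm is
bounded. The constraint is propagated, since
$(\partial_t+\nu|\xi_t|^2)(\xi_t\cdot\widehat U)=0$. Finally, the $H^\sigma$
energy estimate and \eqref{alg} give
$\frac{d}{dt}\norm{U}_{H^\sigma}^2\lesssim
(1+\nu^{-1}\norm{U}_{L^\infty}^2)\norm{U}_{H^\sigma}^2$, and Gr\"onwall's
lemma applies.
\end{proof}

For $T<T^\star$ set
\[
E=E(T)=\norm{W}_{\cN}+\norm{V}_{\cZ}+\nu\norm{a}_{\cZ}.
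\]
By \eqref{compare} and Lemma \ref{local}, $E$ is finite and continuous in $T$,
and $E(0)\lesssim\epsilon$. Sections \ref{sec:neq} and \ref{sec:zero} prove the
following inequality, for which no smallness is needed.

\begin{proposition}\label{boot}
There is $C_0=C_0(\sigma)$ such that
$E(T)\le C_0\big(\epsilon+\nu^{-3/2}E(T)^2\big)$ for all $T<T^\star$.
\end{proposition}

Assume this for the moment. We may suppose that $\epsilon>0$, $C_0\ge1$ and
$E(0)\le C_0\epsilon$. Choose $\delta=1/(4C_0^2)$. Proposition \ref{boot} then
excludes the value $E(T)=2C_0\epsilon$, so by continuity
\begin{equation}\label{Ebound}
E(T)<2C_0\epsilon\qquad\text{for all }T<T^\star .
\end{equation}
Since $\norm{U}_{L^\infty}\lesssim\norm{U}_{H^N}\lesssim E/\nu$, we have
$T^\star=\infty$. The bounds \eqref{Ta}, \eqref{Tb} and \eqref{Tc} follow from
\eqref{Ebound} and \eqref{compare}. The remaining bound \eqref{Td} is deduced
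in Section \ref{sec:ID}.

\section{Energy estimate on $U_{\neq}$}\label{sec:neq}

\subsection{The linear terms}

\begin{lemma}\label{linear}
Suppose that $W_0=0$, $\nabla_L\cdot W=0$ and $\cL W=\PP_tF$ on $[0,T]$. Then
\[
\norm{W}_{\cN}\lesssim\norm{W(0)}_*+\norm{e^{\lambda t}d^{-1/2}F}_{L^2_*}.
\]
\end{lemma}

\begin{proof}
Fix $\xi$ with $k\neq0$, let $G=\PP_tF$, and put
\[
n=\frac{\rho}{|\xi_t|}\,\big||\xi_t|^2\widehat W^2\big|
+\rho r|\widehat W^3|,\qquad
f=\rho|\xi_t||\widehat G^2|+\rho r|\widehat G^3| .
\]
By Lemma \ref{symbols}(iii) and (iv), $n\approx\rho|\widehat W|_*$ and
$f\lesssim\rho|\widehat F|_*$. The weights $\rho/|\xi_t|$ and $\rho r$ are
nonincreasing, and $|l|\rho|\widehat W^2|\le n$. Hence \eqref{ODE} gives, for
almost every $t$,
\[
\partial_tn+\nu|\xi_t|^2n\le\frac{2|k|r}{|\xi_t|^2}\,n+f .
\]
Define
\[
\tilde n(t)=n(t)\exp\Big(\lambda t
-\int_0^t\Big(\frac{2|k|r}{|\xi_\tau|^2}+b(\tau,\xi)\Big)d\tau\Big).
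\]
By \eqref{orr} and \eqref{ED}, the integral lies in $[0,3\pi]$, so
$\tilde n\approx e^{\lambda t}n$. Moreover
$\nu|\xi_t|^2+b\ge\max(\nu|\xi_t|^2,\mu)\ge d/2$ and $\lambda\le d/4$.
Therefore $\partial_t\tilde n+\frac d4\tilde n\le e^{\lambda t}f$. Multiplying
by $2\tilde n$ and using Young's inequality,
\[
\partial_t(\tilde n^2)+\frac d4\,\tilde n^2\le\frac4d\,e^{2\lambda t}f^2 .
\]
Integrate in time, then in $\xi$ against $\jap{\xi}^{2N}$.
\end{proof}

We apply this lemma to \eqref{eqW}. There are two forcing terms to estimate.

\subsection{The streak term $S$}

By \eqref{compare}, the Leibniz rule and \eqref{P1},
\begin{align*}
\norm{S}_*&\lesssim\norm{a\,\partial_X^2W^1}_A
+\norm{a\,\partial_X\nabla_{X,z}W^{2,3}}_A
+\norm{\nabla a\,\partial_XW^{2,3}}_A\\
&\lesssim\norm{a}_{H^\sigma}\norm{\partial_XW}_* .
\end{align*}
The linear map $W\mapsto S$ commutes with powers of $|\partial_X|$, because
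$a$ does not depend on $X$. Thus
\begin{equation}\label{Salpha}
\norm{|\partial_X|^{-\alpha}S}_*\lesssim
\norm{a}_{H^\sigma}\norm{|\partial_X|^{1-\alpha}W}_*
\qquad\text{for }0\le\alpha\le1 .
\end{equation}
Take $\alpha=1/2$, and use $d\ge\nu^{1/2}|k|$ and \eqref{Ncontrols}:
\begin{equation}\label{Sbound}
\norm{e^{\lambda t}d^{-1/2}S}_{L^2_*}
\lesssim\nu^{-1/4}\norm{a}_{\cZ}
\norm{e^{\lambda t}|\partial_X|^{1/2}W}_{L^2_*}
\lesssim\nu^{-1/2}\norm{a}_{\cZ}\norm{W}_{\cN}\le\nu^{-3/2}E^2 .
\end{equation}

\subsection{The remaining nonlinear terms}

Since $\Theta$ is symmetric and $r\le|\xi_t|$, we have for $k\neq0$
\[
|\xi_t\cdot\widehat\Theta|_*\lesssim|\xi_t|
\Big(|k|\sum_{j}|\widehat\Theta^{1j}|
+r\sum_{i,j\neq1}|\widehat\Theta^{ij}|\Big).
\]
With $d\ge\nu|\xi_t|^2$, this gives
\[
\nu^{1/2}\norm{d^{-1/2}\nabla_L\cdot\Theta}_*\lesssim
\sum_j\norm{\partial_X\Theta^{1j}}_A
+\sum_{i,j\neq1}\norm{\nabla_{X,z}\Theta^{ij}}_A .
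\]
Expand the right-hand side by the Leibniz rule. The derivative $\partial_z$
never falls on $W^1$. Each resulting product therefore has one factor among the
components of $W$, $\partial_XW$ and $\partial_zW^{2,3}$, whose $A$-norms are
$\lesssim\norm{W}_*$. The other factor is either of the same kind or a
component of $V$ or $\partial_zV$. By Lemma \ref{products},
\[
\nu^{1/2}\norm{d^{-1/2}\nabla_L\cdot\Theta}_*\lesssim
\big(\norm{V}_{H^\sigma}+\jap{t}\norm{W}_*\big)\norm{W}_* .
\]
Using \eqref{Ncontrols}, we obtain
\begin{equation}\label{Thetabound}
\norm{e^{\lambda t}d^{-1/2}\nabla_L\cdot\Theta}_{L^2_*}
\lesssim\nu^{-1/2}\big(E+\nu^{-1/3}E\big)\nu^{-1/6}E\lesssim\nu^{-1}E^2 .
\end{equation}
Lemma \ref{linear}, \eqref{Sbound} and \eqref{Thetabound} now give
\begin{equation}\label{Wfinal}
\norm{W}_{\cN}\lesssim\epsilon+\nu^{-3/2}E^2 .
\end{equation}

\section{Zero frequency estimates}\label{sec:zero}

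If $f=f(t,y,z)$ solves $\partial_tf-\nu\Delta f=\nabla\cdot G$, the $H^\sigma$
energy identity gives
\begin{equation}\label{heat}
\norm{f}_{\cZ}\lesssim\norm{f(0)}_{H^\sigma}+\nu^{-1/2}\norm{G}_{L^2H^\sigma}.
\end{equation}
The same holds for vector fields with $\PP\nabla\cdot G$ on the right. We
estimate the three kinds of forcing in \eqref{eqV} and \eqref{eqa}.

\subsection{Forcing by nonzero frequencies}

For any $g$ we have $\nabla g_0=(\nabla_Lg)_0$. Hence, by \eqref{P2} and
\eqref{compare},
\[
\norm{R^i}_{H^\sigma}\lesssim\norm{W^iW}_{H^{N+1}}
+\norm{\nabla_L(W^iW)}_{H^{N+1}}
\lesssim\jap{t}\norm{W}_*\norm{\nabla_LW}_* .
\]
By \eqref{Ncontrols},
\begin{equation}\label{Rbound}
\norm{R^i}_{L^2H^\sigma}\lesssim\nu^{-5/6}E^2 .
\end{equation}

\subsection{The lift up and transport terms}

Let $\bar f$ denote the average of $f$ in $z$, so that
$\norm{f-\bar f}_{H^\sigma}\le\norm{\partial_zf}_{H^\sigma}$.
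Incompressibility gives $\partial_y\bar V^2=0$. Since $\bar V^2\in L^2(\R)$, it
follows that $\bar V^2=0$. This has two consequences. First,
\begin{equation}\label{liftup}
V^2=\partial_z\phi\qquad\text{with}\qquad
\norm{\phi}_{L^2H^\sigma}\le\norm{\partial_zV^2}_{L^2H^\sigma}
\le\nu^{-1/2}\norm{V}_{\cZ}.
\end{equation}
Second, $\nabla\cdot(\bar f\bar V)=0$ for any $f=f(t,y,z)$. So in
$\nabla\cdot(fV)$ we may replace $fV$ by
$fV-\bar f\bar V=(f-\bar f)V+\bar f(V-\bar V)$. By \eqref{alg},
\begin{equation}\label{transport}
\norm{fV-\bar f\bar V}_{L^2H^\sigma}
\lesssim\nu^{-1/2}\norm{f}_{\cZ}\norm{V}_{\cZ}.
\end{equation}

\subsection{Conclusion of the bootstrap}

Apply \eqref{heat} to \eqref{eqV}, using \eqref{Rbound} and \eqref{transport}
with $f=V^i$:
\[
\norm{V}_{\cZ}\lesssim\epsilon+\nu^{-1}\norm{V}_{\cZ}^2+\nu^{-4/3}E^2
\lesssim\epsilon+\nu^{-4/3}E^2 .
\]
Apply it next to \eqref{eqa}, using \eqref{Rbound}, \eqref{liftup} and
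\eqref{transport} with $f=a$:
\[
\nu\norm{a}_{\cZ}\lesssim\nu\epsilon+\norm{V}_{\cZ}
+\norm{a}_{\cZ}\norm{V}_{\cZ}+\nu^{-1/3}E^2
\lesssim\epsilon+\nu^{-4/3}E^2 .
\]
Together with \eqref{Wfinal}, these two bounds prove Proposition
\ref{boot}.\qed

\section{Inviscid damping of $U^2_{\neq}$}\label{sec:ID}

It remains to prove \eqref{Td}. By \eqref{Ebound}, $E\lesssim\epsilon$ for
every $T$. Write
\[
W=W_{lin}+|\partial_X|\Gamma,\qquad\text{where}\quad
\cL W_{lin}=0,\quad W_{lin}(0)=W(0),\quad\Gamma_0=0 .
\]
By \eqref{ODE2} and \eqref{ED},
\[
|\xi_t||\widehat W^2_{lin}|
=\frac{|\xi|^2}{|\xi_t|}\,e^{-\nu\int_0^t|\xi_\tau|^2d\tau}\,|\widehat W^2(0)|
\le e^{\pi-\mu t}\,\frac{|\xi|^2}{|\xi_t|}\,|\widehat W^2(0)| .
\]
Since $\lambda\le\mu$, \eqref{orr} gives
$\norm{e^{\lambda t}\nabla_LW^2_{lin}}_{L^2H^N}\lesssim\epsilon$.

The remainder satisfies $\Gamma(0)=0$, $\nabla_L\cdot\Gamma=0$ and
$\cL\Gamma=-\PP_t|\partial_X|^{-1}(S+\nabla_L\cdot\Theta_{\neq})$. We apply
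Lemma \ref{linear}, using $d\ge\nu^{1/3}$, \eqref{Salpha} with $\alpha=1$,
\eqref{Thetabound} and \eqref{Ncontrols}:
\[
\norm{\Gamma}_{\cN}\lesssim\nu^{-1/6}\norm{a}_{\cZ}
\norm{e^{\lambda t}W}_{L^2_*}+\nu^{-1}E^2\lesssim\nu^{-4/3}\epsilon^2 .
\]
By Lemma \ref{symbols}(i) and (iii),
$|k||\xi_t||\widehat\Gamma^2|\lesssim\rho|\widehat\Gamma|_*$. Hence
\[
\norm{e^{\lambda t}\nabla_L|\partial_X|\Gamma^2}_{L^2H^N}
\lesssim\norm{e^{\lambda t}\Gamma}_{L^2_*}
\lesssim\nu^{-1/6}\norm{\Gamma}_{\cN}
\lesssim\nu^{-3/2}\epsilon^2\le\epsilon .
\]
Letting $T\to\infty$ gives \eqref{Td}. The proof of Theorem \ref{main} is
complete.\qed

\appendix
\section{Other coordinate systems}\label{app}

This appendix is not needed for Theorem \ref{main} or Corollary \ref{BGMthm}.
It shows that the choice of $\psi$ does not matter.

\begin{proposition}
Let $\sigma>9/2$ and $K>0$. If $\delta$ is small enough in terms of $\sigma$
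and $K$, then \eqref{BGMbounds} holds for the field \eqref{tildeU} whenever
$\norm{\psi}_{L^\infty H^\sigma}\le K\epsilon/\nu$.
\end{proposition}

\begin{proof}
It suffices to check \eqref{enough}. Let $q=\lceil\sigma-2\rceil$, so that
$q<\sigma-1$. By the Sobolev embedding in two dimensions, we have
$\norm{\psi(t)}_{C^q}\le\nu^{1/2}$ and $|\nabla\psi|\le1/2$ for small $\delta$.
Then $\Phi_t(X,y,z)=(X-t\psi,y+\psi,z)$ is a diffeomorphism with Jacobian
$1+\partial_y\psi\in[1/2,3/2]$, and $\tilde U=U\circ\Phi_t^{-1}$. The inverse
has the form $(X,Y,z)\mapsto(X+t\chi,Y-\chi,z)$, where $\chi=\chi(t,Y,z)$
satisfies $\norm{\chi(t)}_{C^q}\lesssim\nu^{1/2}$ by the inverse function
theorem. In particular, composition with $\Phi_t^{-1}$ commutes with
$f\mapsto f_{\neq}$. Moreover,
\[
\norm{f\circ\Phi_t^{-1}}_{H^s}\lesssim(1+\nu^{1/2}t)^q\norm{f}_{H^s}
\lesssim e^{\lambda t/2}\norm{f}_{H^s},\qquad0\le s\le q .
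\]
This follows from the chain rule for $s=0$ and $s=q$, and by interpolation in
between. With \eqref{Tc}, it bounds the first term of \eqref{enough}.

For the second term, the chain rule gives
$\nabla_L\tilde U^2=(J^{-1}\nabla_LU^2)\circ\Phi_t^{-1}$, where $J$ is the
matrix $Jv=v+v^2\nabla\psi$. The entries of $J^{-1}$ are independent of $X$ and
bounded in $C^{q-1}$. They therefore act boundedly on $H^{\sigma-3}$, and
\eqref{Td} gives the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alinhac}
S.~Alinhac.
The null condition for quasilinear wave equations in two space dimensions I.
\emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{BGM}
J.~Bedrossian, P.~Germain and N.~Masmoudi.
On the stability threshold for the 3D Couette flow in Sobolev regularity.
\emph{Ann. of Math.} 185 (2017), 541--608; arXiv:1511.01373.

\bibitem{BGMGevrey}
J.~Bedrossian, P.~Germain and N.~Masmoudi.
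Dynamics near the subcritical transition of the 3D Couette flow I: Below
threshold case. \emph{Mem. Amer. Math. Soc.} 266 (2020); arXiv:1506.03720.

\bibitem{BVW}
J.~Bedrossian, V.~Vicol and F.~Wang.
The Sobolev stability threshold for 2D shear flows near Couette.
\emph{J. Nonlinear Sci.} 28 (2018), 2051--2075.

\bibitem{CWZ}
Q.~Chen, D.~Wei and Z.~Zhang.
Transition threshold for the 3D Couette flow in a finite channel.
\emph{Mem. Amer. Math. Soc.} 296 (2024); arXiv:2006.00721.

\bibitem{CYY}
Y.~Chen, G.~Yang and J.~Yu.
Nonlinear stability of 3D Couette flow on $\T\times\R^2$ under critical
transverse low-frequency control. arXiv:2610.08288 (2026).

\bibitem{DWZ}
W.~Deng, J.~Wu and P.~Zhang.
Stability of Couette flow for 2D Boussinesq system with vertical dissipation.
\emph{J. Funct. Anal.} 281 (2021); arXiv:2004.09292.

\bibitem{EP}
T.~Ellingsen and E.~Palm.
Stability of linear flow. \emph{Phys. Fluids} 18 (1975), 487--488.

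\bibitem{Kelvin}
Lord Kelvin.
Stability of fluid motion: rectilinear motion of viscous fluid between two
parallel plates. \emph{Phil. Mag.} 24 (1887), 188--196.

\bibitem{LWXZ}
R.~Li, F.~Wang, L.~Xu and Z.~Zhang.
Nonlinear stability threshold for 3D compressible Couette flow.
arXiv:2605.07538 (2026).

\bibitem{Liss}
K.~Liss.
On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic
field. \emph{Comm. Math. Phys.} 377 (2020), 859--908; arXiv:1812.11540.

\bibitem{Orr}
W.~Orr.
The stability or instability of the steady motions of a perfect liquid and of
a viscous liquid. Part I. \emph{Proc. Roy. Irish Acad. Sect. A} 27 (1907),
9--68.

\bibitem{TTRD}
L.~N.~Trefethen, A.~E.~Trefethen, S.~C.~Reddy and T.~A.~Driscoll.
Hydrodynamic stability without eigenvalues.
\emph{Science} 261 (1993), 578--584.

\bibitem{WZ}
D.~Wei and Z.~Zhang.
Transition threshold for the 3D Couette flow in Sobolev space.
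\emph{Comm. Pure Appl. Math.} 74 (2021), 2398--2479; arXiv:1803.01359.

\end{thebibliography}

\end{document}
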